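\documentclass{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathcal{T}_g}
\newcommand{\OT}{\widehat{\mathcal{T}}_g}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gm}{\mathbb{G}_{\mathrm m}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cores}{cor}

\begin{document}

\title{Cohomological invariants and Brauer groups of stacks of trigonal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cohomological invariants of the stack $\T$ of smooth trigonal curves of genus $g\geq4$, over a field of characteristic different from $2$ and $3$. We determine all invariants of degree at most $\min\{g-2,(2g+7)/3\}$, and deduce the Brauer group of $\T$ away from the characteristic. We also show that over an algebraically closed field a new invariant appears in degree at most $g$, so the range is optimal up to a factor $3/2$. The main tools are a presentation of $\T$ as a quotient stack and an analysis of iterated residues along the loci of nodal curves.
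\end{abstract}

\maketitle

\section{Introduction}

A cohomological invariant of a moduli problem assigns to each object over a field a Galois cohomology class of that field, compatibly with field extensions and specializations. For torsors under an algebraic group the theory is laid out in \cite{GMS}. Pirisi extended it to algebraic stacks in \cite{P1}. On a smooth quotient stack the invariants form the unramified cohomology. Those of degree $1$ describe abelian \'etale covers, and those of degree $2$ give the Brauer group.

Few moduli stacks of curves are understood from this point of view. The invariants of $\mathcal M_{1,1}$ are in \cite{P1}, and its Brauer group was studied by Antieau and Meier \cite{AM}. The invariants of the stack of hyperelliptic curves were computed by Pirisi \cite{P2} in even genus and by Di Lorenzo \cite{DL} in odd genus: modulo $2$ there is a generator in each degree up to $g+2$. Di Lorenzo and Pirisi then found the Brauer groups of these stacks \cite{DLP1}, and those of $\mathcal M_3$ and of the stacks of plane curves \cite{DLP2}.

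Here we treat the next stratum of the gonality stratification. Fix a field $k$ of characteristic different from $2$ and $3$, and let $\T$ be the stack of triple covers $C\to P$ of a conic by a smooth geometrically connected curve of genus $g$. For $g\geq5$ it is the trigonal locus in $\mathcal M_g$. Its Picard group was computed by Bolognesi and Vistoli \cite{BV}, its rational Chow ring is given in \cite{CL}, and its stable rational cohomology in \cite{Z}. To our knowledge, its Brauer group and its invariants of degree larger than $1$ have not been determined for any $g\geq 5$.

Let $M$ be a cycle module over $k$ that vanishes in negative degrees and is killed by an integer $\ell$ invertible in $k$. The main example is $M^i(F)=\mathrm H^i(F,\mu_\ell^{\otimes(i+a)})$ for a fixed $a\in\ZZ$. A subscript $d$ on an abelian group denotes its $d$-torsion. Set
\[
n=\gcd(g+6,9),\qquad N=N(g)=\min\Bigl\{g-2,\ \Bigl\lfloor\frac{2g+7}{3}\Bigr\rfloor\Bigr\}.
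\]
There are two evident sources of invariants. An $n$-th root of the discriminant gives a class $\alpha$ of degree $1$, and the conic $P$ gives a class $\beta$ of degree $2$. Our main result says that up to degree $N$ there are no others.

\begin{theorem}\label{thm:main}
Assume $g\geq4$ and $i\leq N$. Then
\[
\Inv^i(\T,M)=
\begin{cases}
M^i(k)\oplus\alpha\cdot M^{i-1}(k)_n&\text{if $g$ is odd,}\\
M^i(k)\oplus\alpha\cdot M^{i-1}(k)_n\oplus\beta\cdot M^{i-2}(k)_2&\text{if $g$ is even,}
\end{cases}
\]
and multiplication by $\alpha$ and by $\beta$ is injective on the groups shown.
\end{theorem}

\begin{corollary}\label{cor:brauer}
Assume $g\geq4$. Up to $p$-primary torsion if $k$ has characteristic $p>0$,
\[
\Br\T\simeq
\begin{cases}
\Br k\oplus\mathrm H^1(k,\ZZ/n\ZZ)&\text{if $g$ is odd,}\\
\Br k\oplus\mathrm H^1(k,\ZZ/n\ZZ)\oplus\ZZ/2\ZZ&\text{if $g$ is even.}
\end{cases}
\]
\end{corollary}

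Thus, over an algebraically closed field, trigonal curves have no invariants modulo $2$ in degrees $3,\dots,N$, in contrast with hyperelliptic curves. A restriction on the degree, linear in $g$, is necessary.

\begin{theorem}\label{thm:theta}
Assume that $g\geq4$ and that $k$ is algebraically closed. Then $\Inv^i(\T,\ZZ/2\ZZ)\neq0$ for some $i$ with $N<i\leq g$.
\end{theorem}

We do not determine the invariants of degree larger than $N$, or the $p$-primary part of the Brauer group.

The proof of Theorem~\ref{thm:main} rests on three ingredients.
\begin{itemize}
\item Miranda's description of triple covers by binary cubic forms \cite{Mi}, and the quotient presentation of $\T$ that Bolognesi and Vistoli derive from it \cite{BV}.
\item Rost's Chow groups with coefficients \cite{R}, applied to a stratification of the discriminant, as in \cite{P2}.
\item The elementary transformation that trades a double point of a cubic form for a simple zero of another one. This is the geometric form of the classical correspondence between a cubic ring and its subrings of prime index (see \cite{BST}).
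\end{itemize}
Starting from an invariant, we take its residue along the curves with one node, then the residue of this along the curves with two nodes, and so on. If the last nonzero residue involves at least two nodes, we show that it is killed by $2$, because it changes sign when two nodes are exchanged. It is also killed by $9$, by a Chern class calculation. So the process stops after one step.

\subsection*{Description of contents}
Section~\ref{sec:def} collects the results that we quote and constructs $\alpha$ and $\beta$. Section~\ref{sec:nodes} studies linear systems of trigonal curves with assigned nodes, and in Section~\ref{sec:class} we find the class of the locus where one more node appears. The residue argument is in Section~\ref{sec:residues}. Theorem~\ref{thm:main} and its corollary are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:theta} in Section~\ref{sec:theta}.

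\section{Preliminaries and first invariants}\label{sec:def}

\subsection{Chow groups with coefficients}
For each extension $F$ of $k$, the group $M(F)$ is a graded module over the Milnor $K$-theory of $F$. For a variety $X$ over $F$, Rost \cite{R} defines a complex whose term of index $p$ is the sum of the groups $M(\kappa(x))$ over the points $x$ of codimension $p$. Its differential is made of residue maps $\partial$, which lower the degree by $1$. We write $A^p(X)$ for its cohomology. If $X$ is smooth and connected, $A^0(X)$ is the group of elements of $M(F(X))$ that are \emph{unramified}, that is, have zero residue along every prime divisor. We use the following facts from \cite{R}.

\begin{enumerate}[\upshape(a)]
\item Proper pushforward, defined by corestriction, commutes with the differential, and so does flat pullback. On smooth varieties the groups $A^p$ are contravariant for all morphisms.
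\item Pullback to a vector bundle is an isomorphism on $A^p$. Restriction to the complement of a closed subset of codimension at least $2$ is bijective on $A^0$ and injective on $A^1$.
\item Pullback to the projectivization of a vector bundle is an isomorphism on $A^0$, while $A^0(X\times\gm)=A^0(X)\oplus\{t\}\cdot A^0(X)$.
\item A divisor $D$ and an element $m\in M(F)$ give a class $m[D]\in A^1(X)$, which depends only on the linear equivalence class of $D$. For $d\geq1$ there is an isomorphism $A^1(\PP^d_F)\simeq M(F)$ sending $m[D]$ to $(\deg D)m$.
\item If $X$ is integral and has a smooth rational point, then $M(F)\to M(F(X))$ is injective. We treat such maps as inclusions.
\end{enumerate}

Let $[Z/\Gamma]$ be a smooth connected quotient stack. An \emph{approximation} of it is a quotient $U=(Z\times W)/\Gamma$, where $W$ is an open subset of a representation, with complement of large codimension, on which $\Gamma$ acts freely \cite{EG}. One sets $A^p([Z/\Gamma])=A^p(U)$. By \cite{P1,DLP1}, we have $\Inv([Z/\Gamma],M)=A^0([Z/\Gamma])$. In particular, an invariant is determined by its value at the generic point of $U$.

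\begin{lemma}\label{lem:reciprocity}
Let $D$ be a prime divisor in a smooth connected variety $V$ over $F$, and let $\nu\colon X\to D$ be proper and birational, with $X$ integral. Suppose that $\rho\in M(F(V))$ is unramified outside $D$, and put $\rho'=\partial_D\rho$. Let $x$ be a regular point of codimension $1$ of $X$, and $y=\nu(x)$.
\begin{enumerate}[\upshape(a)]
\item If the geometric fiber of $\nu$ over $y$ has only one point, then $\partial_x\rho'=0$.
\item If $x$ is the only point over $y$, and $\kappa(x)/\kappa(y)$ is a quadratic Galois extension with involution $\sigma$, then $\sigma(\partial_x\rho')=-\partial_x\rho'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $y$ has codimension $2$ in $V$. The differential has square zero and commutes with $\nu_*$, so $\cores_{\kappa(x)/\kappa(y)}\partial_x\rho'=0$. In case (a), corestriction followed by restriction is multiplication by the degree of a purely inseparable extension, which is invertible on $M$. In case (b) it is $1+\sigma$.
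\end{proof}

\subsection{Triple covers}
Let $E$ be a vector bundle of rank $2$ on a conic $P$ over a field. We put
\[
H(E)=\mathrm H^0(P,\Sym^3E\otimes\det E^\vee)
\]
and write $S(E)\to P$ for the ruled surface of rank one quotients of $E$. A nonzero $f\in H(E)$ defines a curve $C_f\subseteq S(E)$. By \cite{Mi,CE}, flat triple covers of $P$ of arithmetic genus $g$ correspond to pairs $(E,f)$ with $\deg E=g+2$. The cover is Gorenstein exactly when $f$ has no zero on $P$, and then it is isomorphic to $C_f$. If $f$ has a zero, then $C_f$ contains a fiber and is singular. Hence the cover is smooth if and only if $C_f$ is. We regard $f=0$ as singular at every point.

We call $E$ \emph{balanced} if it is geometrically $\cO(a)\oplus\cO(b)$ with $|a-b|\leq1$. If $E$ is balanced of degree $g+2\geq4$, all summands of $\Sym^3E\otimes\det E^\vee$ have positive degree. Then $H(E)$ has dimension $2g+8$ and is very ample on $S(E)$.

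Let $\OT$ be the stack of triples $(P,E,f)$ with $\deg E=g+2$, such that both geometric summands of $E$ have degree at least $(g+2)/3$. It is a vector bundle over the stack of pairs $(P,E)$, in which the balanced pairs are open and dense. We need the following from \cite[Theorems 1.1 and 5.3, and Sections 6--7]{BV}.

\begin{theorem}[Bolognesi--Vistoli]\label{thm:BV}
Assume $g\geq4$.
\begin{enumerate}[\upshape(a)]
\item We have $\OT\simeq[Z/\Gamma]$. Here $\Gamma$ is a split connected reductive group, and $Z$ is an equivariant vector bundle over an open subset of a representation of $\Gamma$ whose complement has codimension at least $2$. The group $\Pic\OT$ is the character group of $\Gamma$, and is free of rank $2$.
\item The stack $\T$ is the complement of an integral divisor $\cD\subseteq\OT$, and $\Pic\T\simeq\ZZ\oplus\ZZ/n\ZZ$. Equivalently, $[\cD]=n\chi$ for a primitive character $\chi$.
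\end{enumerate}
\end{theorem}

\subsection{The classes $\alpha$ and $\beta$}
Assume $g\geq 4$, and let $U$ be an approximation of $\OT$. Fix an isomorphism $\cO(\cD)\simeq\mathcal L^{\otimes n}$. A local trivialization of $\mathcal L$ on $U$ gives a local equation $\delta$ of $\cD$, well defined up to the $n$-th power of a unit. For $m\in M(k)_n$ set $\alpha\cdot m=\{\delta\}\cdot m$. This is an invariant of $\T$, and its residue along $\cD$ is $m$.

Zariski locally on $U$, the universal conic has an equation $ax^2+by^2=z^2$ with $a$ and $b$ units. Modulo $2$, the symbol $\{a,b\}$ depends only on the conic. For $m\in M(k)_2$ set $\beta\cdot m=\{a,b\}\cdot m$. This is an invariant of $\OT$.

\begin{proposition}\label{prop:ambient}
The group $\Inv(\OT,M)$ is $M(k)$ if $g$ is odd. If $g$ is even it is $M(k)\oplus\beta\cdot M(k)_2$, and multiplication by $\beta$ is injective on $M(k)_2$.
\end{proposition}

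\begin{proof}
By homotopy invariance, the value of an invariant $x$ at $(P,E,f)$ depends only on $(P,E)$, and $x$ is determined by its values at balanced pairs. On a given conic there is at most one balanced bundle of degree $g+2$, since geometrically isomorphic bundles are isomorphic. Subtracting a constant, we may assume that $x$ vanishes at the balanced pairs with $P\simeq\PP^1$. If $g$ is odd, the existence of $\det E$ forces $P\simeq\PP^1$, so $x=0$.

Let $g$ be even. The conic $ax^2+by^2=z^2$ over $\gm^2$ carries a balanced bundle of degree $g+2$. To get it, twist by a power of the canonical bundle $\omega$ either $\cO^2$ or the nonsplit extension of $\cO$ by $\omega$. Every balanced pair over a field occurs in this family. The pullback of $x$ to $\gm^2$ is uniquely of the form
\[
m_0+\{a\}m_1+\{b\}m_2+\{a,b\}m_3.
\]
It vanishes for $a=1$ and for $b=1$, so $m_0=m_1=m_2=0$. It vanishes when $a$ is replaced by $a^2$, so $2m_3=0$. Hence $x=\beta\cdot m_3$, with $m_3$ unique.
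\end{proof}

\section{Trigonal curves with assigned nodes}\label{sec:nodes}

\subsection{Elementary transformations}
Let $E$ be a bundle of rank $2$ on $\PP^1_F$, and let $z$ be a rational point of $S(E)$, lying over $t_0$. Write $E_z$ for the kernel of the corresponding surjection $E\to\kappa(t_0)$. Choose a parameter $t$ at $t_0$ and a local basis $e_1,e_2$ of $E$ such that $z$ kills $e_1$. Then $E_z$ has the basis $e_1$, $e_2'=te_2$. Let $w\in S(E_z)$ be the point over $t_0$ that kills $e_2'$. We have $(E_z)_w=E(-t_0)$.

The curve $C_f$ is singular at $z$ exactly when $f$ can be written, with $a,b,c,d$ regular at $t_0$, as
\begin{equation}\label{eq:transform}
\frac{a\,e_1^3+b\,e_1^2e_2+tc\,e_1e_2^2+t^2d\,e_2^3}{e_1\wedge e_2}
=\frac{ta\,e_1^3+b\,e_1^2e_2'+c\,e_1e_2'^2+d\,e_2'^3}{e_1\wedge e_2'}.
\end{equation}
So the forms in $H(E)$ that are singular at $z$ are the same as the forms in $H(E_z)$ that vanish at $w$. We call the curve defined by $f$ in $S(E_z)$ the \emph{transform} of $C_f$ at $z$. The two curves agree outside the fiber over $t_0$.

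\begin{lemma}\label{lem:local}
Suppose that the transform is smooth along the fiber over $t_0$. Then $C_f$ does not contain this fiber, and $z$ is its only singular point there. If the transform is moreover transverse to the fiber, then $z$ is a node.
\end{lemma}

\begin{proof}
Smoothness at $w$ says that $a$ and $b$ do not both vanish at $t_0$. So $f$ restricts on the fiber to the nonzero cubic $e_1^2(ae_1+be_2)$, whose only multiple root is $z$. Transversality gives $c^2-4bd\neq0$ at $t_0$, and this is the discriminant of the tangent cone at $z$.
\end{proof}

\begin{lemma}\label{lem:example}
Let $F$ be algebraically closed, and let $E$ be balanced of degree at least $6$. For every $z\in S(E)$ there is a form singular at $z$ whose transform is smooth.
\end{lemma}

\begin{proof}
We have $E_z=\cO(a)\oplus\cO(b)$ with $a\leq b\leq a+2$ and $a+b\geq5$, so $2a\geq b$. We can choose the splitting so that $w$ kills one of the summands. Consider the forms $p\,x^3+q\,y^3$, where $x$ and $y$ correspond to the two summands, and $p$ and $q$ are binary forms of degrees $2a-b$ and $2b-a$. The curve is smooth if $pq$ has simple roots.

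If $w$ kills $\cO(a)$, the curve contains $w$ when $q(t_0)=0$. If $w$ kills $\cO(b)$, it contains $w$ when $p(t_0)=0$. This can be arranged unless $(a,b)=(2,4)$ and $w$ kills $\cO(4)$. In that case $E(-t_0)=(E_z)_w$ would be $\cO(1)\oplus\cO(4)$, which is not balanced.
\end{proof}

\subsection{Generic base points}
Simple base points are easier to control than double points, because of the following dimension count.

\begin{lemma}\label{lem:count}
Let $E$ be a bundle of rank $2$ on $\PP^1_{\bar k}$. Let $w=(w_1,\dots,w_r)$ be the generic point of $S(E)^r$, and let $L$ be the space of forms over $\bar k(w)$ that vanish at all the $w_j$. Given a $\bar k$-scheme $Y$ of finite type with a morphism to $H(E)\smallsetminus\{0\}$, let $Y_w\subseteq Y_{\bar k(w)}$ be the inverse image of $L$. Then $\dim Y_w\leq\dim Y-r$.

Suppose that $Y$ has a single component of maximal dimension, and that the curve over its generic point $\eta$ is geometrically integral. Then $Y_w$ has at most one component of dimension $\dim Y-r$. The generic point of such a component lies over $\eta$, and there the $w_j$ are generic points of the curve.
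\end{lemma}

\begin{proof}
The scheme $Y_w$ is the generic fiber over $S(E)^r$ of the $r$-fold fibered power of the family of curves over $Y$. This power has dimension $\dim Y+r$. Under the second hypothesis it has a single component of that dimension, namely the closure of its fiber over $\eta$.
\end{proof}

\subsection{The linear systems $L_r$}
In the rest of this section $g\geq2$. Let $E_0$ be the balanced bundle of degree $g+2$ on $\PP^1_k$, and $S=S(E_0)$. Let $K_r$ be the function field of $S^r$, with tautological points $z_1,\dots,z_r\in S(K_r)$. Denote by
\[
L_r\subseteq H(E_0)\otimes K_r
\]
the space of forms singular at $z_1,\dots,z_r$, viewed as an affine space over $K_r$.

Transforming at all the $z_j$ gives a bundle $E_r$ of degree $g+2-r$ and points $w_1,\dots,w_r$ of the surface $S_r=S(E_r)$. By \eqref{eq:transform}, $L_r$ is also the space of forms in $H(E_r)$ that vanish at the $w_j$. For $f\in L_r$ we write $C_f^r$ for its curve in $S_r$.

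Let $X_r\subseteq S_r\times L_r$ be the scheme of pairs $(z,f)$ such that $C^r_f$ is singular at $z$. It is the zero scheme of a section of the bundle of first order principal parts, which has rank $3$. Let $D_r\subseteq L_r$ be its image. The generic fiber of $X_r\to S_r$ is $L_{r+1}$, and the transform of $C_f^r$ at $z_{r+1}$ is $C_f^{r+1}$.

\begin{proposition}\label{prop:systems}\hfil
\begin{enumerate}[\upshape(a)]
\item If $r\leq N$, then $\dim L_r=2g+8-3r>0$. For generic $f\in L_r$ the curve $C_f^r$ is smooth, geometrically connected, and transverse to the fibers through the $w_j$. For $s\leq r$ the curve $C^s_f$ is geometrically integral, and its singularities are nodes at $z_{s+1},\dots,z_r$.
\item If $r\leq N-1$, then $X_r$ is geometrically integral, $D_r$ is a hypersurface, and $X_r\to D_r$ is birational. Outside a finite subset of $S_r$, the map $X_r\to S_r$ is a vector bundle.
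\item If $r\leq N-2$ and $z$ is a point of codimension $1$ of $S_r$, then the generic form in the fiber of $X_r$ over $z$ has smooth transform at $z$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first reduce to the situation of Lemma~\ref{lem:count}. Put $h=g-r$, and let $E$ be the balanced bundle of degree $h+2$ on $\PP^1_{\bar k}$. The maps $E\to E_0$ whose determinant has $r$ simple zeros form an open subset $V$ of a vector space. Each of them identifies $E$ with the transform of $E_0$ at $r$ points $z_j$, and $E_0$, up to a twist, with the transform of $E$ at $r$ points $w_j$.

The transform of a balanced bundle at a general point is balanced. So both maps $V\to\Sym^rS$ and $V\to\Sym^rS(E)$ are dominant, and at a geometric generic point of $V$ the tuples $(z_j)$ and $(w_j)$ are both generic. Our statements can be checked after a field extension. We may therefore assume that $E_r=E$ and that $L_r$ is the space $L$ of Lemma~\ref{lem:count}. Write $H=H(E)$.

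(a) Generic points impose independent conditions on a linear system, and $r<2h+8$. So $\dim L=2h+8-r=2g+8-3r$. As $h\geq2$, the generic member of $H$ is smooth and geometrically connected. By Lemma~\ref{lem:count} with $Y=H\smallsetminus\{0\}$, the generic member of $L$ is generic in $H$, and the $w_j$ are generic on it. The projection of this curve to $\PP^1$ is separable, which gives transversality. The last assertion follows from Lemma~\ref{lem:local}.

(b) Now $h\geq3$. Let $X_H\subseteq S(E)\times H$ be the scheme of pairs $(z,f)$ with $C_f$ singular at $z$. It is a vector bundle over $S(E)$, of dimension $\dim H-1$. Its generic curve is geometrically integral, by part (a) for genus $h$ and one point. By Lemma~\ref{lem:count}, the part of $X_r$ where $f\neq0$ has dimension at most $\dim L-1$, with at most one component of this dimension.

On the other hand, $X_r$ is locally defined by three equations. So all its components have dimension at least $\dim L-1\geq3$, and none lies in the locus $f=0$. Hence $X_r$ is irreducible, and is a local complete intersection of dimension $\dim L-1$.

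By (a), the generic fiber $L_{r+1}$ has codimension $3$ in $L$. If the fiber dimension jumped along a curve of $S_r$, we would get a second component. So $X_r$ is a vector bundle outside a finite subset of $S_r$. This bundle is dense in $X_r$, which is therefore geometrically integral. By (a) again, at the generic point of $X_r$ the curve $C^r_f$ has a single node, so its singular scheme is one reduced point. Thus $X_r\to D_r$ is birational.

(c) Now $h\geq4$. Let $B_H\subseteq X_H$ and $B\subseteq X_r$ be the closed sets of pairs $(z,f)$ whose transform at $z$ is singular. Apply (b) for genus $h$ and one point: the generic fiber of $B_H\to S(E)$ is an irreducible hypersurface in that of $X_H$. Its generic curve is geometrically integral, by (a) for genus $h$ and two points. By Lemma~\ref{lem:example}, $B_H$ contains no fiber of $X_H\to S(E)$, so its other components have codimension at least $2$ in $X_H$.

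Lemma~\ref{lem:count} now shows that $B$ has at most one component of codimension $1$ in $X_r$. Here we can ignore the locus $f=0$, since $\dim X_r\geq6$. The generic fiber of $B\to S_r$ is $D_{r+1}$, which is a hypersurface by (b). So that component dominates $S_r$, and $B$ does not contain the inverse image of any curve.
\end{proof}

For $r\leq N-1$ we write $X_r^\circ$ for the open subset of $X_r$ that is a vector bundle over the complement of a finite subset of $S_r$. Since $S_r$ is a Hirzebruch surface,
\begin{equation}\label{eq:constant}
A^0(X_r^\circ)=M(K_r).
\end{equation}

\section{The class of curves with one more node}\label{sec:class}

Assume $r\leq N-2$. Let $K$ be the function field of $\PP^1_{K_r}$, and let $\Phi\simeq\PP^1_K$ be the generic fiber of the ruling of $S_r$. The restriction $Y_r$ of $X_r$ to $\Phi$ is a vector bundle on $\Phi$ with generic fiber $L_{r+1}$.

\begin{proposition}\label{prop:nine}
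The class in $\Pic Y_r=\Pic\Phi=\ZZ$ of the closure $\overline D_{r+1}$ of $D_{r+1}$ is $-9$.
\end{proposition}

\begin{proof}
Let $t_0\in\PP^1(K)$ be the tautological point. The transforms of $E_r$ at the points of $\Phi$ form a bundle $\mathcal E$ on $\PP^1_K\times\Phi$, with an exact sequence
\[
0\longrightarrow\mathcal E\longrightarrow E_r\boxtimes\cO_\Phi\longrightarrow\cO_{t_0}\boxtimes\cO_\Phi(1)\longrightarrow0.
\]
Let $\tau$ and $\zeta$ be the classes of a point on the two factors. The total Chern class of the last term is $(1+\zeta)/(1+\zeta-\tau)=1+\tau-\tau\zeta$. Hence the Chern classes of $\mathcal E$ are
\[
c_1=(g+1-r)\tau,\qquad c_2=\tau\zeta.
\]

Pull $\mathcal E$ back to $\PP^1_K\times Y_r$. The transforms of the curves parametrized by $Y_r$ are cut out in $\PP(\mathcal E)$ by a section of a line bundle of class $3\xi-c_1$, where $\xi$ is the class of $\cO(1)$ and $\xi^2=c_1\xi-c_2$. Their singular points form the zero scheme of the induced section of the bundle of principal parts relative to $Y_r$. With $\omega=-2\tau$, the top Chern class of this bundle is
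\[
(3\xi-c_1)\,\xi\,(3\xi-c_1+\omega)=(2c_1\xi-3c_2)(3\xi-c_1+\omega).
\]
Its pushforward to $\PP^1_K\times Y_r$ is $4c_1^2-9c_2+2c_1\omega$, as in \cite[Lemma 7.1]{BV}. This equals $-9\tau\zeta$, so the pushforward to $Y_r$ is $-9\zeta$.

The top Chern class is represented by a cycle on the zero scheme \cite[\S14.1]{F}. By Proposition~\ref{prop:systems}(b) and (c), the image of the zero scheme in $Y_r$ is the union of $\overline D_{r+1}$ and a set of codimension at least $2$. Over the generic point of $\Phi$ the zero scheme is $X_{r+1}$, which is integral, of the expected dimension, and birational to $D_{r+1}$. So the cycle pushes forward to $\overline D_{r+1}$ with multiplicity $1$.
\end{proof}

\section{Iterated residues}\label{sec:residues}

From now on $g\geq4$, so that $N\geq2$. Recall that $L_0=H(E_0)$, and that $D_0$ is the locus of singular curves in it.

\begin{theorem}\label{thm:residue}
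If $\rho_0\in A^0(L_0\smallsetminus D_0)$ has degree at most $N$, then its residue along $D_0$ lies in $M(k)$.
\end{theorem}

Let $\Lambda_r$ be the function field of $L_r$. All the extensions in the tower
\[
k\subseteq K_1\subseteq\dots\subseteq K_r\subseteq\Lambda_r
\]
are purely transcendental, so they induce injections on $M$. For $r\leq N-1$, Proposition~\ref{prop:systems}(b) identifies $\Lambda_{r+1}$ with the function field of $X_r$ and with that of $D_r$. We can therefore define $\rho_r\in M(\Lambda_r)$ for $1\leq r\leq N$ by
\[
\rho_{r+1}=\partial_{D_r}\rho_r.
\]

\begin{lemma}\label{lem:unramified}
Let $0\leq r\leq N-2$.
\begin{enumerate}[\upshape(a)]
\item The class $\rho_{r+1}$ is unramified on $X_r^\circ$ outside the closure of $D_{r+1}$.
\item If $\sigma$ is the automorphism of $\Lambda_{r+2}$ that exchanges $z_{r+1}$ and $z_{r+2}$, then $\sigma\rho_{r+2}=-\rho_{r+2}$.
\end{enumerate}
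\end{lemma}

\begin{proof}
We use induction on $r$. The class $\rho_r$ is unramified on $L_r\smallsetminus D_r$: this is the hypothesis if $r=0$, and otherwise follows from (a) for $r-1$. So Lemma~\ref{lem:reciprocity} applies to $X_r\to D_r\subseteq L_r$.

Let $(z,f)$ be a point of codimension $1$ of $X_r^\circ$, other than the generic point of $D_{r+1}$. Then the transform of $C^r_f$ at $z$ is smooth. If $z$ is the generic point of $S_r$, this is the definition of $D_{r+1}$. If $z$ has codimension $1$, it is Proposition~\ref{prop:systems}(c). By Lemma~\ref{lem:local}, $z$ is the only geometric singular point of $C^r_f$. Lemma~\ref{lem:reciprocity}(a) gives part (a).

Now let $x$ be the generic point of $D_{r+1}$, and $y$ its image in $L_r$. We have $\kappa(x)=\Lambda_{r+2}$. By Proposition~\ref{prop:systems}(a), the singularities of the corresponding curve $C_f^r$ are two nodes, so the fiber of $X_r$ over $y$ is \'etale of degree $2$. The field $\kappa(y)$ is generated over $K_r$ by the coefficients of $f$, so it is fixed by $\sigma$. As $\sigma\neq1$, the point $x$ is the whole fiber, and $\sigma$ generates the Galois group of $\kappa(x)/\kappa(y)$. Lemma~\ref{lem:reciprocity}(b) gives part (b).
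\end{proof}

\begin{lemma}\label{lem:vanish}
Let $0\leq r\leq N-2$. If $\rho_{r+2}\in M(K_{r+1})$, then $\rho_{r+2}=0$ and $\rho_{r+1}\in M(K_r)$.
\end{lemma}

\begin{proof}
View $K_{r+2}$ as the function field of $S\times S$ over $K_r$. By hypothesis, $\rho_{r+2}$ comes from the function field of the first factor. By Lemma~\ref{lem:unramified}(b), it also comes from that of the second. Every prime divisor of $S\times S$ dominates one of the factors, so $\rho_{r+2}$ is unramified on $S\times S$. Hence $\rho_{r+2}\in M(K_r)$. In particular it is fixed by $\sigma$, and therefore
\[
2\rho_{r+2}=0.
\]

Next consider $\rho_{r+1}$ on the variety $Y_r$ of Section~\ref{sec:class}. By Lemma~\ref{lem:unramified}(a), its differential in Rost's complex is $\rho_{r+2}[\overline D_{r+1}]$. This class is thus zero in $A^1(Y_r)=A^1(\PP^1_K)=M(K)$. Since $M(K_r)$ injects into $M(K)$, Proposition~\ref{prop:nine} gives
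\[
9\rho_{r+2}=0.
\]
So $\rho_{r+2}=0$. Then $\rho_{r+1}$ is unramified on all of $X_r^\circ$, and lies in $M(K_r)$ by \eqref{eq:constant}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:residue}]
The class $\rho_N$ has degree at most $0$, so all its residues vanish. As $\Lambda_N$ is the function field of an affine space over $k$, we get $\rho_N\in M(k)$. Applying Lemma~\ref{lem:vanish} for $r=N-2,N-3,\dots,0$, we find $\rho_1\in M(K_0)=M(k)$.
\end{proof}

\section{The invariants of low degree and $\Br\T$}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x\in\Inv^i(\T,M)$ with $i\leq N$. Its pullback to $L_0\smallsetminus D_0$ has a constant residue $m\in M^{i-1}(k)$, by Theorem~\ref{thm:residue}. Let $U$ be an approximation of $\OT$, let $\cD_U$ be the inverse image of $\cD$, and let $F$ be the function field of $\cD_U$. We claim that the residue of $x$ along $\cD_U$ is also $m$.

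The morphism $L_0\to\OT$ is a torsor over the open substack of balanced covers, under the smooth connected group $G$ of automorphisms of the pair $(\PP^1,E_0)$. So $U\times_{\OT}L_0$ is smooth over both factors. Since residues commute with smooth pullback, $\partial_{\cD_U}x$ and $m$ become equal in the function field of the $G$-torsor $\operatorname{Spec}F\times_{\OT}L_0$.

The curve over $F$ has a single node, by Proposition~\ref{prop:systems}(a). This node is rational, and gives a rational point of the conic. Hence the conic is $\PP^1_F$, the bundle is isomorphic to $E_0$, and the torsor is trivial. So $M(F)$ injects into $M(F(G))$, and the claim follows.

It follows that $m[\cD]=0$ in $A^1(\OT)$. In the notation of Theorem~\ref{thm:BV}, choose a cocharacter $\gm\to\Gamma$ whose composite with $\chi$ is the identity. It exists because $\chi$ is primitive and $\Gamma$ is split, connected and reductive. By Theorem~\ref{thm:BV}(a), the pullback
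\[
M(k)=A^1(\mathcal B\gm)\longrightarrow A^1([Z/\gm])
\]
is injective. It sends $nm$ to the pullback of $m[\cD]$, so $nm=0$.

Thus $\alpha\cdot m$ is defined, and $x-\alpha\cdot m$ is unramified along $\cD$, so it is an invariant of $\OT$. Since the residue of $\alpha\cdot m$ is $m$, we obtain
\[
\Inv^i(\T,M)=\Inv^i(\OT,M)\oplus\alpha\cdot M^{i-1}(k)_n,
\]
and multiplication by $\alpha$ is injective. Proposition~\ref{prop:ambient} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:brauer}]
Let $\ell$ be a multiple of $18$ that is invertible in $k$, and take $M^i(F)=\mathrm H^i(F,\mu_\ell^{\otimes(i-1)})$. For a smooth quotient stack, the group of invariants of degree $2$ with these coefficients is the $\ell$-torsion of the cohomological Brauer group \cite{DLP1}. We have
\[
M^2(k)=(\Br k)_\ell,\qquad M^1(k)_n=\mathrm H^1(k,\ZZ/n\ZZ),\qquad M^0(k)_2=\ZZ/2\ZZ.
\]
Now apply Theorem~\ref{thm:main} with $i=2$, and let $\ell$ vary. All the classes found are represented by Azumaya algebras: constant algebras, cyclic algebras built on the $\mu_n$-torsor of $n$-th roots of $\delta$, and the quaternion algebra of the universal conic.
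\end{proof}

\section{An invariant from theta characteristics}\label{sec:theta}

Here $k$ is algebraically closed. The even and the odd theta characteristics of the universal curve form two finite \'etale covers of $\T$ \cite{Mu}. Such covers were used as a source of invariants of $\mathcal M_g$ by Jaramillo Puentes and Pirisi \cite{JP}. Let $\vartheta$ be the Witt class of the trace form of the first cover minus that of the second. For a field $F$ we write $I(F)$ for the fundamental ideal of its Witt ring. By \cite{V,OVV} there are isomorphisms
\[
e_i\colon I^i(F)/I^{i+1}(F)\longrightarrow\mathrm H^i(F,\ZZ/2\ZZ).
\]
They send Pfister forms to symbols, and are compatible with residues.

\begin{lemma}\label{lem:pfister}
There is an object of $\T$ over $F=k((u_1))\cdots((u_g))$, with split conic, at which $\vartheta$ takes the value $\langle1,u_1\rangle\otimes\dots\otimes\langle1,u_g\rangle$. This value is not in $I^{g+1}(F)$.
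\end{lemma}

\begin{proof}
Take a map $\PP^1\to\PP^1$ of degree $3$, and glue two points in each of $g$ unramified fibers. The result is a Gorenstein triple cover, so it is a curve $C=C_f$ on a surface $\Sigma=S(E)$. It is rational with $g$ nodes, and $-K_\Sigma\cdot C=g+8$. If $\mathcal J$ is the ideal of the nodes and $\nu\colon\PP^1\to C$ is the normalization, adjunction gives an exact sequence
\[
0\longrightarrow\cO_\Sigma\longrightarrow\mathcal J(C)\longrightarrow\nu_*\cO_{\PP^1}(g+6)\longrightarrow0.
\]
Hence $\mathrm H^1(\Sigma,\mathcal J(C))=0$, and the nodes impose independent conditions on $H(E)$.

Choose $f_j\in H(E)$ vanishing at all the nodes except the $j$-th, and not at that one. Consider the family $f+\sum q_jf_j$ over $k[[q_1,\dots,q_g]]$. At the $j$-th node it has a formal equation $xy=u_j$, where $u_1,\dots,u_g$ is a regular system of parameters. It gives a smooth trigonal curve over $F$.

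Let $J_2$ be the group of $2$-torsion points of its Jacobian. By the Picard--Lefschetz formula \cite[Expos\'e XV]{SGA}, the Galois action on $J_2$ factors through $F(\sqrt{u_1},\dots,\sqrt{u_g})$. The involution that changes only the sign of $\sqrt{u_j}$ acts as the transvection along a vanishing cycle $\epsilon_j$. Since $C$ is irreducible, the $\epsilon_j$ are a basis of a Lagrangian subspace $\Lambda\subseteq J_2$.

By \cite{Mu}, theta characteristics correspond to quadratic forms $Q$ on $J_2$ refining the Weil pairing, and parity corresponds to the Arf invariant. The $j$-th transvection fixes $Q$ if $Q(\epsilon_j)=1$, and otherwise sends it to $Q+\langle\,\cdot\,,\epsilon_j\rangle$. The restriction $\lambda=Q|_\Lambda$ is linear and is preserved by this action. The forms with a given $\lambda$ are the $Q+\langle\,\cdot\,,v\rangle$ with $v\in\Lambda$, and their orbits are all isomorphic as Galois sets. The Arf invariant of $Q+\langle\,\cdot\,,v\rangle$ differs from that of $Q$ by $\lambda(v)$.

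If $\lambda\neq0$, half of these orbits are even and half are odd, so their contributions to $\vartheta$ cancel. The forms with $\lambda=0$ are even, and make up one free orbit. Thus $\vartheta$ is the trace form of $F(\sqrt{u_1},\dots,\sqrt{u_g})$, which is the stated Pfister form. Its image under $e_g$ is the symbol $\{u_1,\dots,u_g\}$, which has nonzero iterated residue.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
Let $U$ be an approximation of $\T$, with function field $K$. Suppose that the Witt class of a nondegenerate quadratic bundle on $U$ lies in $I^i(K)$. Then its image under $e_i$ is unramified, so it is an invariant of $\T$. Moreover, its value at any field-valued point of $U$ lies in the $i$-th power of the fundamental ideal. To see this, specialize along a regular system of parameters: each specialization is a homomorphism of Witt rings that preserves the parity of the rank.

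The class $\vartheta$ has even rank. By Theorem~\ref{thm:main}, $e_1(\vartheta)=0$, and $e_2(\vartheta)$ is either $0$ or the class of the universal conic. In the first case put $\vartheta'=\vartheta$. In the second, let $\vartheta'$ be $\vartheta$ minus the norm form of the corresponding quaternion algebra. Then $\vartheta'\in I^3(K)$.

The object of Lemma~\ref{lem:pfister} lifts to $U$, because $U$ is a fiberwise dense open subset of a vector bundle on $\T$ and $F$ is infinite. Its conic is split, so $\vartheta'$ and $\vartheta$ have the same value there. Hence $\vartheta'\notin I^{g+1}(K)$.

Let $i$ be the largest integer with $\vartheta'\in I^i(K)$. Then $3\leq i\leq g$, and $e_i(\vartheta')$ is a nonzero invariant of degree $i$. By Theorem~\ref{thm:main} there are no such invariants in degrees $3,\dots,N$, so $i>N$.
\end{proof}

\end{document}
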